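\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\vc}{\mathsf{c}}
\newcommand{\vs}{\mathsf{s}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}

\title{A short proof of the speed and fluctuation theorems for driven dimer models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
Chhita, Ferrari and Toninelli computed the stationary speed of growth of a driven dimer model on the square lattice. For its honeycomb analogue they proved that the variance of the height grows at most logarithmically in time. We give a short proof of both theorems, which works directly in infinite volume and treats the two lattices together. It rests on one telescoping identity and one decay estimate for minors of the inverse Kasteleyn matrix.
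\end{abstract}

\section{Introduction}

The large-scale behavior of a randomly growing two-dimensional interface is believed to be governed by the Hessian of its speed of growth $v(\rho)$, seen as a function of the slope $\rho$. When the two eigenvalues have opposite signs, one speaks of the anisotropic KPZ class. In this case Wolf~\cite{Wol91} predicted that the variance of the height increases only logarithmically with time. The prediction has been confirmed for several solvable models, beginning with~\cite{PS97,BF08}; see~\cite{Ton18} for a survey.

This paper is about two such models, in which dimers on the honeycomb lattice $\HH$ or on $\Z^2$ make jumps of unbounded length. The honeycomb dynamics is due to Borodin and Ferrari~\cite{BF08}. Toninelli~\cite{Ton15} constructed both dynamics in the whole plane and showed that the dimer Gibbs measures are stationary. He also obtained a logarithmic bound on the fluctuations for some of the slopes on $\HH$. Chhita and Ferrari~\cite{CF15} computed the stationary speed on $\HH$. The two main theorems of Chhita, Ferrari and Toninelli~\cite{CFT} give the speed on $\Z^2$ and the logarithmic bound for every slope on $\HH$. Later work has explained the sign of the Hessian~\cite{BT18} and treated other dynamics~\cite{CT19}, but we know of no other proof of these two theorems.

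Our first result is a new proof of the formula for the speed (Theorem~\ref{thm:speed}). By definition, the speed is a series of determinants of increasing size. In~\cite{CFT} it is summed by a recursion for partition functions of a finite graph with two vertices removed. That proof needs a modified Kasteleyn orientation, the local asymptotics of the Aztec diamond~\cite{CJY15}, and a separate monotonicity argument to determine a sign. We keep the combinatorial pattern of the recursion, but apply it to minors of the whole-plane inverse Kasteleyn matrix, where it is a consequence of $KK^{-1}=K^{-1}K=I$. An algebraic recursion of this kind appears in~\cite[Prop.~3.3]{CF15} for a finite particle system, where it terminates. In the plane one must show that the remainder vanishes, and we do so by column operations (Lemma~\ref{lem:decay}). What is left is the integral of an exact differential. The same computation gives the speed on $\HH$.

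The second result is the logarithmic bound on the variance (Theorem~\ref{thm:var}). We follow the scheme of~\cite[Sec.~9]{Ton15}, in which the current through one face is compared with a spatial average of currents. In~\cite{CFT} this scheme is supplied with a variance estimate of order $L^2\log L$ for the total rate of growth in a box of side $L$. That estimate is derived from exact two-point formulas and the asymptotics of tilings of a hexagon~\cite{Pet14}. We neither use nor reprove it. Averaging over $t^4$ faces still costs only $O(\log t)$, and on this scale a crude bound on correlations, which follows from Lemma~\ref{lem:decay}, is enough. The argument also covers $\Z^2$, a case announced without details in~\cite{CFT}.

The only facts about the models that we take from the literature are the existence of the stationary process~\cite{Ton15} and the standard description of the Gibbs measures~\cite{KOS,She05}. Section~\ref{sec:results} introduces the models and states the theorems, and Section~\ref{sec:background} collects the background. The speed is computed in Section~\ref{sec:speed} and the variance is bounded in Section~\ref{sec:var}.

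\section{The growth models and the results}\label{sec:results}

\subsection{Perfect matchings and height function}

For $x\in\Z^2$, place a black vertex $\bullet(x)$ at the point $(2x_1,2x_2)$ and a white vertex $\circ(x)$ at $(2x_1+1,2x_2-1)$. Join $\bullet(x)$ to $\circ(x+\delta)$ for
\[
\delta=(0,0),\quad(0,1),\quad(-1,1),\quad(-1,0),
\]
and say that these edges have type $1,2,3,4$ respectively. The result is the square lattice, drawn diagonally and labeled as in~\cite{CFT}. Erasing the edges of type $1$ gives the honeycomb lattice. We write $\GG$ for either graph and set
\[
\kappa=1\ \text{ if }\GG=\Z^2,\qquad \kappa=0\ \text{ if }\GG=\HH .
\]

A perfect matching $m$ of $\GG$, whose edges are called dimers, defines a height function $h$ on faces up to a constant. Across an edge $e$, traversed with its white endpoint on the right, $h$ increases by $\Id_{e\in m}-\lambda(e)$. Here $\lambda$ is a fixed periodic function that sums to $1$ around each vertex.

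A Gibbs measure is a law on perfect matchings that is uniform in every finite region given the matching outside it. For a translation invariant Gibbs measure, let $a_i$ be the probability that a given edge of type $i$ is a dimer, with $a_1=0$ on $\HH$, and put
\begin{equation}\label{eq:psi}
\psi_1=\pi(a_1+a_4),\qquad \psi_2=\pi(a_1+a_2).
\end{equation}
These two numbers encode the average slope $\rho$ of $h$. In the conventions of~\cite{CFT}, the slope and its range are given by
\begin{align*}
\Z^2:&\quad \psi_i=\pi(\rho_i+\tfrac12), && P^{\Z^2}=(-\tfrac12,\tfrac12)^2,\\
\HH:&\quad \psi_1=\pi\rho_1,\quad \psi_2=\pi(1-\rho_2), && P^{\HH}=\{0<\rho_1<\rho_2<1\}.
\end{align*}
Each $\rho\in P^\GG$ is the slope of exactly one translation invariant ergodic Gibbs measure~\cite{She05,KOS}, which we denote by $\pi_\rho$. Throughout, $C$ and $\alpha$ are positive constants that depend only on $\GG$ and $\rho$ and may change from line to line.

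\subsection{Particles and dynamics}

The edges of types $3$ and $4$ form disjoint vertical zigzag paths. The faces between two consecutive paths make up a \emph{column}. Edges of types $1$ and $2$ are called \emph{transversal}, and dimers on them are called \emph{particles}. Almost surely under $\pi_\rho$, each column contains infinitely many particles in both directions. The particles are \emph{interlaced}: along each zigzag path, the endpoints of particles alternate in color. Conversely, interlaced particles determine the matching.

Every transversal edge $e$ carries an independent Poisson clock $N_e$ of rate $1$. When it rings, the first particle below $e$ in the same column jumps to $e$, provided that the particles remain interlaced. By~\cite[Thm.~2.4 and Sec.~3.1]{Ton15}, for each $\rho\in P^\GG$ these rules define a stationary process $(m_t)_{t\ge0}$ with $m_t\sim\pi_\rho$. The symbols $\E$ and $\Var$ refer to this process.

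Let $J_f(t)$ be the number of particles that cross the face $f$ up to time $t$. A jump lowers the height by one at the faces crossed and leaves it unchanged elsewhere. Hence
\begin{equation}\label{eq:JJ}
J_f(t)-J_{f'}(t)=\big(h_t(f')-h_t(f)\big)-\big(h_0(f')-h_0(f)\big).
\end{equation}
For fixed $f,f'$ the right side is centered and bounded uniformly in $t$. So the choice of face is irrelevant in what follows, and we write $J(t)=J_{f_0}(t)$ for a face $f_0$ specified in Section~\ref{sec:current}. The speed of growth is defined by $\E J(t)=t\,v^\GG(\rho)$.

\subsection{Results}

\begin{thm}\label{thm:speed}
For every $\rho\in P^{\Z^2}$, with $\psi_i=\pi(\rho_i+\frac12)$,
\begin{equation}\label{eq:vZ}
v^{\Z^2}(\rho)=\frac{\sin\psi_1}{\pi}\Big(\sin\psi_1\cot\psi_2+\sqrt{1+\sin^2\psi_1\cot^2\psi_2}\Big).
\end{equation}
For every $\rho\in P^\HH$,
\begin{equation}\label{eq:vH}
v^{\HH}(\rho)=\frac{\sin(\pi\rho_1)\sin(\pi(\rho_2-\rho_1))}{\pi\sin(\pi\rho_2)}.
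\end{equation}
\end{thm}

\begin{thm}\label{thm:var}
For $\GG\in\{\Z^2,\HH\}$ and every $\rho\in P^\GG$, one has $\Var J(t)\le C\log t$ for all $t\ge2$.
\end{thm}

Formula~\eqref{eq:vZ} is \cite[Thm.~2.3]{CFT}, formula~\eqref{eq:vH} is from~\cite{CF15}, and the honeycomb case of Theorem~\ref{thm:var} is \cite[Thm.~2.4]{CFT}. The partially asymmetric dynamics is covered in Remark~\ref{rem:pq}.

\subsection{Geometric form of the speed}

The M\"obius map
\[
\zeta(u)=\frac{u-\kappa}{u+1}
\]
preserves the upper half-plane. Given $\rho\in P^\GG$, we look for $\omega$ and $\Omega=\zeta(\omega)$ in the upper half-plane such that
\begin{equation}\label{eq:Omega}
\arg\Omega=\psi_1,\qquad\arg\omega=\pi-\psi_2 .
\end{equation}
Write $\Omega=re^{\I\psi_1}$. Then $\omega=(\Omega+\kappa)/(1-\Omega)$ has the same argument as $(\Omega+\kappa)(1-\overline\Omega)$, so the second condition reads
\[
r^2-\kappa=r\big[(1-\kappa)\cos\psi_1+(1+\kappa)\sin\psi_1\cot\psi_2\big].
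\]
This equation has exactly one positive root. It is the bracket in~\eqref{eq:vZ} if $\kappa=1$, and it is $\sin(\psi_1+\psi_2)/\sin\psi_2$ if $\kappa=0$. Thus, as observed in~\cite{CFT}, both formulas of Theorem~\ref{thm:speed} say that
\begin{equation}\label{eq:goal}
v^\GG(\rho)=\frac1\pi\Im\Omega .
\end{equation}

\section{Background}\label{sec:background}

\subsection{Gibbs measures}

Give the edges of types $1,2,3,4$ the Kasteleyn weights $\kappa,-1,1,1$. Let $K(b,w)=K(bw)$ be the weight of the edge $bw$, and zero if there is no such edge. The characteristic polynomial of $K$ is
\[
P(z,u)=\kappa-u+zu+z=(1+u)(z-\zeta(u)).
\]
With $\Omega,\omega$ as in~\eqref{eq:Omega}, set
\begin{equation}\label{eq:Kinv}
K^{-1}(\circ(x),\bullet(y))=\frac1{(2\pi\I)^2}\oint_{|u|=|\omega|}\oint_{|z|=|\Omega|}\frac{z^{y_1-x_1}u^{x_2-y_2}}{P(z,u)}\,\frac{dz}z\,\frac{du}u .
\end{equation}
Multiplying by $K$ on either side cancels the denominator, so $KK^{-1}=K^{-1}K=I$.

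The torus of integration passes through the non-real zero $(\Omega,\omega)$ of $P$, which places us in the liquid phase. We use two facts about this phase from~\cite[Secs.~4.3 and~4.4]{KOS}. First, there is a translation invariant ergodic Gibbs measure under which distinct edges $w_1b_1,\dots,w_nb_n$ are all dimers with probability
\begin{equation}\label{eq:det}
\prod_{i=1}^nK(b_i,w_i)\,\det\big[K^{-1}(w_i,b_j)\big]_{i,j=1}^n .
\end{equation}
Second, under this measure
\begin{equation}\label{eq:static}
\Var\big(h(f)-h(f')\big)\le C\log\big(2+\operatorname{dist}(f,f')\big).
\end{equation}

The next lemma is a standard computation; compare~\cite[Prop.~3.2]{BF08} and~\cite[App.~A]{CFT}. Cut the positively oriented circle $|u|=|\omega|$ into the arc $\gamma$ from $\overline\omega$ to $\omega$ and the remaining arc $\gamma'$. Define the rescaled kernel
\[
G(\circ(x),\bullet(y))=|\Omega|^{x_1-y_1}|\omega|^{y_2-x_2}\,K^{-1}(\circ(x),\bullet(y)).
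\]

\begin{lem}\label{lem:arc}
Let $w=\circ(x)$, $b=\bullet(y)$ and $k=y_1-x_1$. If $k\ge1$, then
\begin{equation}\label{eq:arc}
K^{-1}(w,b)=\frac1{2\pi\I}\int_\gamma\zeta(u)^{k-1}\,u^{x_2-y_2-1}\,\frac{du}{1+u}.
\end{equation}
If $k\le0$, the same holds with $\int_\gamma$ replaced by $-\int_{\gamma'}$. Moreover,
\begin{equation}\label{eq:Gbound}
|G(w,b)|\le C/\max(k,1),
\end{equation}
and the measure defined by~\eqref{eq:det} is $\pi_\rho$.
\end{lem}

\begin{proof}
For $u=|\omega|e^{\I\phi}$, the modulus $|\zeta(u)|=|u-\kappa|/|u+1|$ is an even function of $\phi$ with positive derivative on $(0,\pi)$. Hence $|\zeta|<|\Omega|$ in the interior of $\gamma$ and $|\zeta|>|\Omega|$ in the interior of $\gamma'$. The integral formulas follow by taking residues in $z$ in~\eqref{eq:Kinv}.

On $\gamma$, the factor $1/(1+u)$ is bounded and $|\zeta/\Omega|\le e^{-\alpha(\arg\omega-|\phi|)}$. This gives~\eqref{eq:Gbound} for $k\ge1$. For $k\le0$, write $\zeta^{k-1}/(1+u)=\zeta^k/(u-\kappa)$ and note that $1/(u-\kappa)$ is bounded on $\gamma'$.

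Finally, \eqref{eq:det} and the integral formulas give
\[
a_2=\frac1{2\pi\I}\int_{\gamma'}\frac{du}{u-\kappa},\qquad
a_3=\frac1{2\pi\I}\int_\gamma\frac{du}{1+u},\qquad
a_4=\frac1{2\pi\I}\int_\gamma\frac{du}{u(1+u)} .
\]
Therefore $\pi(a_3+a_4)=\arg\omega=\pi-\psi_2$ and
\[
\pi(a_2+a_3)=\pi-\arg(\omega-\kappa)+\arg(\omega+1)=\pi-\psi_1 .
\]
Since $\sum_ia_i=1$, this is~\eqref{eq:psi}, so the slope is $\rho$.
\end{proof}

\subsection{Average current}\label{sec:current}

Label the vertices of one column as in Figure~\ref{fig:column}:
\[
\vc_{2j}=\bullet(0,j),\qquad \vc_{2j-1}=\circ(0,j),\qquad \vs_{2j}=\bullet(1,j),\qquad \vs_{2j-1}=\circ(-1,j).
\]
The vertices $\vc_n$ and $\vs_n$ have the same color, and the neighbors of $\vc_n$ in $\Z^2$ are $\vc_{n\pm1}$ and $\vs_{n\pm1}$. Put
\[
\bar e_n=\vc_{n-1}\vc_n,\qquad e_n=\vs_{n-1}\vc_n,\qquad \tilde e_0=\vc_0\vs_1 .
\]
Let $\chi_n=1$ for odd $n$ and $\chi_n=\kappa$ for even $n$. The transversal edges of the column are the $\bar e_n$ with $\chi_n=1$, and
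\begin{equation}\label{eq:weights}
K(\bar e_n)=(-1)^n\chi_n,\qquad K(\vc_n\vs_{n\pm1})=1 .
\end{equation}
We take $f_0$ to be the face immediately below $\bar e_1$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\draw (-1,-1)--(0,0)--(-1,1)--(0,2)--(-1,3)--(0,4);
\draw (1,-1)--(2,0)--(1,1)--(2,2)--(1,3)--(2,4);
\draw (0,0)--(1,1) (0,2)--(1,3);
\draw[dashed] (1,-1)--(0,0) (1,1)--(0,2) (1,3)--(0,4);
\draw[line width=2.2pt] (2,0)--(1,1) (-1,1)--(0,2) (2,2)--(1,3) (-1,3)--(0,4);
\foreach \j in {0,2,4}{
  \fill (0,\j) circle (3pt); \node[left=4pt] at (0,\j) {$\vc_{\j}$};
  \fill (2,\j) circle (3pt); \node[right=4pt] at (2,\j) {$\vs_{\j}$};}
\foreach \j in {-1,1,3}{
  \filldraw[fill=white] (1,\j) circle (3pt); \node[right=4pt] at (1,\j) {$\vc_{\j}$};
  \filldraw[fill=white] (-1,\j) circle (3pt); \node[left=4pt] at (-1,\j) {$\vs_{\j}$};}
\node at (1,0) {$f_0$};
\end{tikzpicture}
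\caption{One column. The thick edges are $e_1,\dots,e_4$. The dashed edges have type $1$ and are absent from $\HH$.}
\label{fig:column}
\end{figure}

A particle on $\bar e_i$ can jump to a transversal edge $\bar e_n$, $n>i$, if and only if $e_{i+1},\dots,e_n$ are all dimers. Indeed, interlacement is preserved exactly when neither endpoint of the particle, moving up its zigzag path, meets an endpoint of another particle. This means that the two stretches of path traveled are covered by these edges.

For $n\ge1$, it follows that a ring at $\bar e_n$ sends a particle across $f_0$ precisely on the event
\[
U_n=\{e_1,\dots,e_n\in m,\ \tilde e_0\notin m\}.
\]
For necessity, note that the particle starts from some $\bar e_i$ with $i\le0$, so $\vc_0$ is covered by $\bar e_0$ or $e_0$. Conversely, on $U_n$ the vertex $\vc_0$ must be covered by $\bar e_0$ or $e_0$. In the second case $\vc_{-1}$ must be covered by $\bar e_{-1}$ or $e_{-1}$, and so on until a particle is found.

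For $n\ge2$ the condition on $\tilde e_0$ is automatic, since $e_2$ covers $\vs_1$. Define
\[
A_0=\{e_1,\tilde e_0\in m\},\qquad A_n=\{e_1,\dots,e_n\in m\}\quad(n\ge1),\qquad p_n=\pi_\rho(A_n).
\]
The rate at which particles cross $f_0$ is then
\begin{equation}\label{eq:V}
V=\sum_{n\ge1}\chi_n\Id_{U_n}=-\Id_{A_0}+\sum_{n\ge1}\chi_n\Id_{A_n},
\end{equation}
and by stationarity
\begin{equation}\label{eq:series}
v^\GG(\rho)=\pi_\rho(V)=-p_0+\sum_{n\ge1}\chi_np_n .
\end{equation}

\section{Speed of growth}\label{sec:speed}

\subsection{A telescoping identity}

Let $g_1,\dots,g_n$ be unordered pairs, each made of a white vertex $w_i$ and a black vertex $b_i$, not necessarily adjacent. Define
\[
D(g_1,\dots,g_n)=\det\big[K^{-1}(w_i,b_j)\big]_{i,j=1}^n .
\]
This vanishes if a vertex is repeated, and it changes sign if two vertices of the same color are exchanged. If $a$ is a vertex that occurs in none of the pairs, then
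\begin{equation}\label{eq:expand}
D(g_1,\dots,g_n)=\sum_{a'\sim a}K(aa')\,D(g_1,\dots,g_n,aa').
\end{equation}
To see this for black $a$, carry out the sum in the last row, which becomes $(0,\dots,0,1)$ because $KK^{-1}=I$. For white $a$, use the last column and $K^{-1}K=I$.

By~\eqref{eq:det} and~\eqref{eq:weights}, we have $p_0=D(e_1,\tilde e_0)$ and $p_n=D(e_1,\dots,e_n)$ for $n\ge1$. We also introduce
\[
R_n=D(e_1,\dots,e_{n-1},\vs_{n-1}\vs_n),\qquad n\ge1 .
\]
The following is a signed, infinite-volume counterpart of~\cite[Lemma~4.1]{CFT}.

\begin{lem}\label{lem:telescope}
For every $N\ge1$,
\begin{equation}\label{eq:telescope}
-p_0+\sum_{n=1}^N\chi_np_n=p_1-R_1-(-1)^NR_N .
\end{equation}
\end{lem}

\begin{proof}
Apply~\eqref{eq:expand} to $R_n$ with $a=\vc_n$, and then exchange $\vc_n$ and $\vs_n$. This gives
\[
R_n=-\sum_{a'\sim\vc_n}K(\vc_na')\,D(e_1,\dots,e_n,\vs_na').
\]
The term $a'=\vs_{n+1}$ contributes $-R_{n+1}$, and the term $a'=\vc_{n+1}$ contributes $(-1)^n\chi_{n+1}p_{n+1}$. The term $a'=\vs_{n-1}$ has a repeated vertex. So does the term $a'=\vc_{n-1}$, except when $n=1$, in which case it contributes $p_0$. Hence
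\[
R_n+R_{n+1}=(-1)^n\chi_{n+1}p_{n+1}+\Id_{n=1}\,p_0 .
\]
Multiply by $(-1)^n$ and sum over $1\le n<N$.
\end{proof}

\subsection{The remainder and proof of Theorem~\ref{thm:speed}}

The next lemma uses the fact that $\gamma$ is not the whole circle. The same mechanism underlies the Gaussian decay of Toeplitz determinants whose symbol is supported on an arc~\cite{Wid71}.

\begin{lem}\label{lem:decay}
For all $n\ge1$, one has $p_n+|R_n|\le Ce^{-\alpha n^2}$.
\end{lem}

\begin{proof}
Both $p_n$ and $R_n$ are $n\times n$ determinants built from pairs of bounded diameter. Replacing $K^{-1}$ by $G$ therefore changes them by a factor between $C^{-n}$ and $C^n$, and makes all entries bounded. In both, every white vertex has first coordinate $0$ or $-1$, and the black vertices include $\vs_{2j}=\bullet(1,j)$ for $0\le j<n/2$. By~\eqref{eq:arc}, the column of the matrix indexed by $\vs_{2j}$ has entries
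\[
G(w,\vs_{2j})=\int_\Gamma\xi^j\,F_w(\xi)\,|d\xi|,\qquad |F_w|\le C .
\]
Here $\xi=|\omega|/u$ runs over the arc $\Gamma=\{e^{\I\phi}:|\phi|\le\arg\omega\}$, and $F_w$ does not depend on $j$.

Since $\arg\omega<\pi$, the complement of $\Gamma$ is connected. By Runge's theorem, $1/\xi$ is a uniform limit of polynomials on $\Gamma$. Choose a polynomial $q$ with $|1/\xi-q(\xi)|\le\frac12$ on $\Gamma$, and set $Q(\xi)=1-\xi q(\xi)$. Then
\[
Q(0)=1,\qquad |Q|\le\tfrac12\ \text{ on }\Gamma .
\]
Let $d$ be the degree of $Q$ and let $k=\lfloor n/(2d+2)\rfloor$. For $j=0,1,\dots,k-1$ in this order, add to the column $\vs_{2j}$ the linear combination of the columns $\vs_{2(j+1)},\dots,\vs_{2(j+kd)}$ that turns $\xi^j$ into $\xi^jQ(\xi)^k$. These columns are available because $j+kd<n/2$. The determinant is unchanged, and $k$ of its columns now have entries bounded by $C2^{-k}$. Its modulus is therefore at most $n!\,C^n2^{-k^2}$, which proves the lemma.
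\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
Let $N\to\infty$ in~\eqref{eq:telescope}. By~\eqref{eq:series} and Lemma~\ref{lem:decay},
\[
v^\GG(\rho)=p_1-R_1=K^{-1}(\circ(0,1),\bullet(1,0))-K^{-1}(\circ(-1,1),\bullet(1,0)).
\]
Now use~\eqref{eq:arc} and the identity $(1-\zeta(u))/(1+u)=\zeta'(u)$:
\[
v^\GG(\rho)=\frac1{2\pi\I}\int_\gamma\frac{1-\zeta(u)}{1+u}\,du=\frac{\zeta(\omega)-\zeta(\overline\omega)}{2\pi\I}=\frac1\pi\Im\Omega .
\]
This is~\eqref{eq:goal}.
\end{proof}

\begin{rem}
The proof shows that $|R_N|=\sum_{n>N}\chi_np_n\ge v^\GG(\rho)-N$. As $v^\GG$ is unbounded on $P^\GG$, this remainder cannot be dominated by a single probability for all slopes. That is why we do not follow~\cite[Lemma~4.5]{CFT}, where such a comparison is used for the finite-volume remainder.
\end{rem}

\section{Large time height fluctuations}\label{sec:var}

Let $\tau_k$ be the translation that adds $(k,0)$ to the coordinates of all vertices. The faces $f_k=\tau_kf_0$ lie in distinct columns. Let $V_k$ be the corresponding translate of $V$, that is, the rate at which particles cross $f_k$.

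\subsection{Correlations of the rate}

\begin{lem}\label{lem:cov}
Under $\pi_\rho$, one has $|\Cov(V_0,V_k)|\le C(1+k)^{-1/2}$ for all $k\ge0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:decay}, the series~\eqref{eq:V} converges in $L^2(\pi_\rho)$. In particular we may assume $k\ge2$. Fix $n,n'\ge0$, let $N=2+\max(n,n')$, and let $X$ be the covariance of the indicators of $A_n$ and $\tau_kA_{n'}$. Lemma~\ref{lem:decay} gives a first bound,
\[
|X|\le\min(p_n,p_{n'})\le Ce^{-\alpha N^2}.
\]
For a second bound, write $\pi_\rho(A_n\cap\tau_kA_{n'})$ as a determinant of size at most $2N$ and expand it over permutations. The permutations that preserve the two groups of edges add up to $p_np_{n'}$. Every other permutation matches a white vertex of the first group, with $x_1\le0$, to a black vertex of the second, with $y_1\ge k$. Passing from $K^{-1}$ to $G$ as before and using~\eqref{eq:Gbound}, we get
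\[
|X|\le(2N)!\,C^{2N}/k .
\]
The geometric mean of the two bounds is at most $Ck^{-1/2}e^{-\alpha N^2}$, with a smaller $\alpha$. Summing over $n$ and $n'$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:var}}

Write $v=v^\GG(\rho)$, $J_k=J_{f_k}$ and
\[
M_k(t)=J_k(t)-\int_0^tV_k(m_s)\,ds .
\]
By Section~\ref{sec:current}, $M_0(t)$ is the sum, over the transversal edges $\bar e_n$ with $n\ge1$, of the compensated Poisson integrals
\[
\int_0^t\Id_{U_n}(m_{s-})\,\big(dN_{\bar e_n}(s)-ds\big).
\]
The other $M_k$ have the same form and involve disjoint sets of clocks. They are therefore orthogonal martingales, with $\E[M_k(t)^2]=vt$.

Fix $L\ge2$ and let a bar denote the average over $0\le k<L$. Then
\[
J(t)-vt=\big(J_0(t)-\bar J(t)\big)+\int_0^t\big(\bar V(m_s)-v\big)\,ds+\bar M(t).
\]
We bound the three terms in $L^2$. By~\eqref{eq:JJ}, \eqref{eq:static} and stationarity, each difference $J_0(t)-J_k(t)$ has norm at most $C\sqrt{\log L}$, and hence so does the first term. Lemma~\ref{lem:cov} gives $\Var_{\pi_\rho}(\bar V)\le CL^{-1/2}$, so the second term has norm at most $CtL^{-1/4}$. The third has norm $\sqrt{vt/L}$. Altogether,
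\[
\sqrt{\Var J(t)}\le C\sqrt{\log L}+CtL^{-1/4}+\sqrt{vt/L},
\]
and the choice $L=\lceil t^4\rceil$ proves the theorem.\qed

\begin{rem}\label{rem:pq}
In the partially asymmetric dynamics of~\cite{Ton15}, particles jump upward at rate $p$ and downward at rate $q$. The measure $\pi_\rho$ is still stationary, and $J$ now counts crossings with signs. Upward and downward jumps are exchanged by a symmetry that preserves the row of faces $\{f_k\}$. On $\HH$ it is the half-turn about $f_0$, which preserves $\pi_\rho$. On $\Z^2$ it is the reflection in the horizontal line through $f_0$, which replaces $\rho_1$ by $-\rho_1$ and so leaves~\eqref{eq:vZ} unchanged. The downward analogue of $V$ thus has mean $v^\GG(\rho)$ and satisfies Lemma~\ref{lem:cov}. It follows that the speed is $(p-q)v^\GG(\rho)$, and the proof above, now with $\E[M_k(t)^2]=(p+q)vt$, gives the same bound on the variance.
\end{rem}

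\end{document}
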